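\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{prob}{Problem}
\newtheorem*{struct-lem}{Structural Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{kpr}{Chopping Theorem}
\newcommand\st{\chi'_{st}}
\newcommand\vph{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\G{\mathcal{G}}
\newcommand\PP{\mathcal{P}}
\newcommand\X{\mathcal{X}}
\newcommand\Z{\mathbb{Z}}
\newcommand\dens[1]{\|#1\|}
\DeclareMathOperator{\midv}{mid}

\begin{document}
\title{Star edge-coloring of planar graphs:\\
$(\frac74+o(1))\Delta$ colors suffice, and $\frac74$ is best possible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper edge-coloring is a \emph{star edge-coloring} if every path and every
cycle with four edges receives at least three colors. The fewest colors in such
a coloring of $G$ is its \emph{star chromatic index}, $\st(G)$. Among planar
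graphs with maximum degree $\Delta$, the largest value of $\st$ was known to lie
between $\frac{13}{8}\Delta-\frac34$ and $\frac{11}{4}\Delta+18$. We show that
it is $(\frac74+o(1))\Delta$. The same is true for graphs with no $K_4$ minor,
and for graphs on each fixed surface.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and $\Delta$ denotes the maximum
degree. An edge-coloring is \emph{proper} if each color class is a matching.
It is a \emph{star edge-coloring} if, in addition, no path or cycle with four
edges is 2-colored. The \emph{star chromatic index}, $\st(G)$, is the least $k$
for which $G$ has a star edge-coloring with $k$ colors. A vertex \emph{sees} the
colors on its incident edges and \emph{misses} all others. For planar graphs,
$\st$ is at most linear in $\Delta$, but the best leading constant has been
unknown. We determine it.

\begin{main}
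\leavevmode
\begin{enumerate}
\item[(a)] For each $\delta>0$ and each integer $s\ge3$ there exists $\Delta_0$
such that every graph $G$ with no $K_{3,s}$ minor and with $\Delta\ge\Delta_0$
has $\st(G)\le(\frac74+\delta)\Delta$. In particular, this bound holds for
planar graphs.
\item[(b)] For each $\Delta\ge2$ there exists a bipartite planar graph $G$, with
no $K_4$ minor and with maximum degree $\Delta$, such that
$\st(G)\ge\frac74\Delta-\frac12$.
\end{enumerate}
\end{main}

To put this theorem in context, we compare $\st$ with two older parameters.
Every star edge-coloring is \emph{acyclic}, that is, it has no 2-colored cycle.
And every \emph{strong} edge-coloring, in which each color class is an induced
matching, is a star edge-coloring. For planar graphs with $\Delta$ large, both
of these parameters are well understood. Cranston~\cite{Cr} proved that the
acyclic chromatic index is exactly $\Delta$. Faudree, Gy\'arf\'as, Schelp, and
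Tuza~\cite{FGST} proved that the strong chromatic index is at most $4\Delta+4$,
and can be as large as $4\Delta-4$.

Star edge-coloring was introduced in 2008 by Liu and Deng~\cite{LD}; for a
survey, see Lei and Shi~\cite{LS}. Dvo\v{r}\'ak, Mohar, and
\v{S}\'amal~\cite{DMS} showed that every graph has
$\st(G)\le\Delta\cdot2^{O(\sqrt{\log\Delta})}$. For trees the sharp bound is
$\lfloor\frac32\Delta\rfloor$, as proved by Deng, Liu, and Tian~\cite{DLT} and by
Bezegov\'a, Lu\v{z}ar, Mockov\v{c}iakov\'a, Sot\'ak, and
\v{S}krekovski~\cite{BLMSS}. The constant $\frac32$ remains correct for
outerplanar graphs~\cite{BLMSS} and for planar graphs with no
4-cycle~\cite{WWW}.

Much less was known for planar graphs in general. In 2018, Wang, Wang, and
Wang~\cite{WWW} proved that $\st(G)\le\frac{11}4\Delta+18$ when $G$ is planar,
and that $\st(G)\le\frac94\Delta+6$ when $G$ has no $K_4$ minor. Li, Horacek,
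Luo, and Miao~\cite{LHLM} then showed that $\frac32$ is too small, by giving
planar graphs with $\st(G)\ge\frac{13}8\Delta-\frac34$. To our knowledge, none
of these three leading constants has since been improved. They leave open the
following problem.

\begin{prob}
\label{prob1}
Find the least $c$ such that all planar graphs satisfy
$\st(G)\le(c+o(1))\Delta$.
\end{prob}

By the Main Theorem, the answer is $c=\frac74$. The answer is the same for
graphs with no $K_4$ minor. It is also the same on each fixed surface, since
$K_{3,s}$ does not embed in that surface when $s$ is large. The bound does not
extend to all proper minor-closed classes, because Casselgren, Granholm, and
Raspaud~\cite{CGR} showed that $\st(K_{8,n})\ge\frac95n$ when $n\ge8$. Our
$\Delta_0$ is enormous, and we do not know whether the term $o(\Delta)$ can be
replaced by a constant.

Our approach is modeled on that of Cranston~\cite{Cr}. He finds a vertex whose
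neighbors nearly all lie in a bounded number of \emph{bunches}, which are sets
of vertices with the same two big neighbors. He sets aside the edges within the
bunches, and colors the remaining paths of length two by Hall's Theorem. Each
such path interferes with only boundedly many others. For star edge-coloring we
need more, since a vertex in a bunch can itself have many further neighbors, and
the colors that it sees now matter. So we decompose the whole graph into
bunches, and we give each vertex a carefully chosen set of allowed colors.

In Section~\ref{lower-sec} we prove (b), using a single bunch. In
Section~\ref{structural-sec} we obtain the decomposition, which we call the
Structural Lemma. In Section~\ref{coloring-sec} we color the bunches, and so
prove (a).

\section{The Lower Bound}
\label{lower-sec}

Let $\vph$ be a star edge-coloring, and let $x$ and $y$ be distinct neighbors of
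a vertex $z$. Now
\begin{equation}
\label{pair}
\mbox{$x$ misses $\vph(zy)$ or $y$ misses $\vph(zx)$,}
\end{equation}
since otherwise $xzy$ extends to a 2-colored path or cycle with four edges.
Summing \eqref{pair} over all pairs of neighbors of one vertex gives the known
lower bound for trees. We sum over the neighbors of two vertices at once, with
weights that prevent double counting.

\begin{lem}
\label{lem1}
Fix $\Delta\ge2$. Form $G$ from the complete bipartite graph with parts
$\{u,v\}$ and $\{x_1,\ldots,x_\Delta\}$ by attaching $\Delta-2$ leaves to each
$x_i$. Now $\st(G)\ge\frac74\Delta-\frac12$.
\end{lem}

\begin{proof}
Let $\vph$ be a star edge-coloring of $G$ with $k$ colors. Let
$\alpha_i=\vph(ux_i)$ and $\beta_i=\vph(vx_i)$. Let
$I=\{i: v\mbox{ sees }\alpha_i\}$ and $I'=\{i: u\mbox{ sees }\beta_i\}$. Both
sets have size $n$, where $n$ is the number of colors seen by both $u$ and $v$.
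They are disjoint, by \eqref{pair} with $z=x_i$. Let $I_0$ consist of the other
$\Delta-2n$ indices.

For distinct $i$ and $j$, let $w(i,j)=0$ if both are in $I$, let
$w(i,j)=\frac12$ if one is in $I$ and the other is in $I_0$, and let $w(i,j)=1$
otherwise. Define $w'$ in the same way, with $I'$ in place of $I$. A
\emph{gap} is a pair $(x_i,\gamma)$ such that $x_i$ misses the color $\gamma$.
There are exactly $\Delta(k-\Delta)$ gaps. For each unordered pair $\{i,j\}$,
one of $(x_i,\alpha_j)$ and $(x_j,\alpha_i)$ is a gap, by \eqref{pair}; send
charge $w(i,j)$ to one such gap. Likewise, send charge $w'(i,j)$ to a gap among
$(x_i,\beta_j)$ and $(x_j,\beta_i)$.

A gap $(x_i,\gamma)$ receives charge at most once of each kind. If it receives
both kinds, then $\gamma=\alpha_j=\beta_\ell$ with $j\in I$ and $\ell\in I'$. In
this case $w(i,j)+w'(i,\ell)$ equals $0+1$, $1+0$, or $\frac12+\frac12$,
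according as $i$ lies in $I$, $I'$, or $I_0$. So every gap receives at most 1.
Hence
\begin{align*}
\Delta(k-\Delta)&\ge2\left(\binom\Delta2-\binom n2-\frac{n(\Delta-2n)}2\right)\\
&=\Delta(\Delta-1)-n(\Delta-1-n)\ \ge\ \Delta(\Delta-1)-\frac{(\Delta-1)^2}4 .
\end{align*}
This gives $4k\ge7\Delta-2-1/\Delta$. Since $4k$ is an integer, we get
$4k\ge7\Delta-2$.
\end{proof}

This graph is bipartite and planar, and has no $K_4$ minor. So Lemma~\ref{lem1}
proves part (b).

\section{The Structural Lemma}
\label{structural-sec}

Fix $s\ge3$, and let $\G$ be the class of graphs with no $K_{3,s}$ minor. There
is an integer $a\ge3$, depending only on $s$, such that every $H\in\G$ has the
following two properties.
\begin{enumerate}
\item[(G1)] $|E(H)|\le a|V(H)|$.
\item[(G2)] For each $A\subseteq V(H)$, at most $a|A|$ vertices outside $A$ have
three or more neighbors in $A$.
\end{enumerate}
The first is due to Mader~\cite{Ma}, and the second to Havet, van den Heuvel,
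McDiarmid, and Reed~\cite[Section~2]{HHMR}. A reader who cares only about planar
graphs can let $\G$ be that class; both properties then hold with $a=3$, by
Euler's formula.

Fix $\eps$ such that $1/\eps$ is an integer and $1/\eps\ge200$. A
\emph{constant} is a number that depends only on $s$ and $\eps$, and $O(1)$
denotes a quantity whose absolute value is bounded by a constant. For the rest
of the paper, $G$ is a graph in $\G$ whose maximum degree $\Delta$ is
sufficiently large in terms of $s$ and $\eps$.

Two distinct vertices are \emph{partners} if they have at least $\eps\Delta$
common neighbors in $G$. They are \emph{mates} if they have more than
$\frac34\Delta$ common neighbors in $G$; so mates are partners. Let $K=2/\eps$.

\begin{lem}
\label{lem2}
Each vertex has fewer than $K$ partners and at most one mate. Further, for each
pair $\{u,v\}$ of partners we can choose a common neighbor $\midv(uv)$, so that
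distinct pairs get distinct vertices.
\end{lem}

\begin{proof}
By (G2), any three vertices have at most $3a$ common neighbors. So a vertex with
$K$ partners has degree at least $K\eps\Delta-3a\binom K2>\Delta$, and a vertex
with two mates has degree at least $\frac32\Delta-3a>\Delta$. Both are
impossible.

For the second statement we check Hall's condition. Consider a nonempty set $J$
of pairs of partners. Let $A$ be the union of these pairs, so $|J|\le K|A|$. Let
$Y$ be the set of vertices that are a common neighbor of some pair in $J$. Each
vertex of $A$ has at least $\eps\Delta$ neighbors in $Y$. Applying (G1) to
$G[A\cup Y]$ gives $\frac12\eps\Delta|A|\le a(|A|+|Y|)$. Since $\Delta$ is large,
$|Y|\ge K|A|\ge|J|$.
\end{proof}

Next we partition $V(G)$ into small sets, in many ways, so that partners are
rarely separated. To \emph{chop} a graph with \emph{width} $t$ and \emph{offset}
$o$, we pick a root in each component, and delete each edge whose ends are at
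distances $\ell$ and $\ell+1$ from the root, for some $\ell\equiv o\pmod t$. We
use the following result of Klein, Plotkin, and Rao~\cite{KPR}.

\begin{kpr}
For each $s$ there exist positive integers $r$ and $\kappa$ with the following
property. Let $G_0$ be a graph with no $K_{s,s}$ minor, and let $t$ be a positive
integer. For $j=1,\ldots,r$, form $G_j$ by chopping $G_{j-1}$ with width $t$,
using any roots and any offset. Now every two vertices in the same component of
$G_r$ are at distance at most $\kappa t$ in $G_0$.
\end{kpr}

A partition of $V(G)$ \emph{protects} a vertex $u$ if some part contains $u$ and
all of its partners.

\begin{lem}
\label{lem3}
There exist constants $q$ and $M$ and partitions $\PP_1,\ldots,\PP_q$ of $V(G)$
such that every part has size at most $M$, and every vertex is protected by at
least $(1-\eps)q$ of these partitions.
\end{lem}

\begin{proof}
Let $G_0$ be the spanning subgraph of $G$ formed by the paths $u,\midv(uv),v$,
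over all pairs of partners. By Lemma~\ref{lem2}, it has maximum degree at most
$K+1$. Let $t=2rK/\eps$ and $q=t^r$. For each
$(o_1,\ldots,o_r)\in\{0,\ldots,t-1\}^r$, chop $G_0$ successively with width $t$
and offsets $o_1,\ldots,o_r$. We always root a component at its first vertex in
some fixed order. The components of the final graph give a partition of $V(G)$.
By the Chopping Theorem, each part has size at most $M=(K+2)^{\kappa t}$.

Given $o_1,\ldots,o_{j-1}$, a fixed edge is deleted in round $j$ for at most one
value of $o_j$. So it is deleted for at most $rq/t$ of the $q$ sequences. The
paths from a vertex $u$ to its partners have at most $2K$ edges in all. Thus at
most $2Krq/t=\eps q$ partitions fail to protect $u$.
\end{proof}

We fix these partitions, and call their parts \emph{clusters}. Two vertices are
\emph{near} if some cluster contains both. Each vertex is near itself, and is
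near at most $qM$ vertices. Since each vertex is protected by some partition, a
vertex and its partners are pairwise near.

Given a linear order on the vertices of a graph, the \emph{parents} of a vertex
are its earlier neighbors, and its \emph{children} are its later neighbors. A
\emph{bunch} is a maximal set of vertices that all have the same set of parents.
If $x$ has two parents $u$ and $v$, then the path $uxv$ is a \emph{thread}.
(Unlike the bunches in~\cite{Cr}, ours do not refer to an embedding, and their
vertices may have large degree.)

\begin{struct-lem}
There exist a subgraph $F$ of $G$, with $\Delta(F)\le3a\eps\Delta$, and a linear
order on $V(G)$, such that the following hold in the graph $G'=G-E(F)$.
\begin{enumerate}
\item[(S1)] Each vertex has at most two parents. If it has two, then they are
partners.
\item[(S2)] If $u$ is a parent of $x$, then every vertex near $u$ precedes $x$.
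\item[(S3)] Mates are nonadjacent, and are consecutive in the order. If the later
of two mates has two parents, then the earlier has the same two parents.
\end{enumerate}
\end{struct-lem}

\begin{proof}
A \emph{unit} is either a pair of mates or a single vertex with no mate. So the
units partition $V(G)$. Let $D=5a(qM+3a+1)$. Let $U$ be a nonempty union of
units. Call a vertex of $U$ \emph{big} if it has more than $D$ neighbors in $U$,
and let $A$ be the set of big vertices. By (G1), we have $|A|\le2a|U|/D$. A unit
$X\subseteq U$ is \emph{removable} if no vertex of $X$ is near a big vertex, and
at most two big vertices have a neighbor in $X$. We first show that some unit is
removable.

At most $qM|A|$ units contain a vertex near a big vertex. Let $\X$ be the set of
the other units in $U$ that are not removable. Each unit in $\X$ is disjoint from
$A$ and has at least three neighbors in $A$. Discard from $\X$ each pair
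$\{x,y\}$ with $\midv(xy)\in A$; this discards at most $|A|$ units. On the
remaining units form a digraph, with an arc from each pair $\{x,y\}$ to the
remaining unit that contains $\midv(xy)$, if there is one. This digraph has no
loops and has outdegree at most 1, so it is 3-colorable. Hence it has an
independent set $\X'$ with $|\X'|\ge(|\X|-|A|)/3$.

The single vertices in $\X'$ and the paths $x,\midv(xy),y$ for the pairs in $\X'$
are pairwise disjoint, and they avoid $A$. We contract these paths in $G$ and
apply (G2), to get $|\X'|\le a|A|$. So the number of units in $U$ that are not
removable is at most $(qM+3a+1)|A|\le\frac25|U|$. Since $U$ has at least
$\frac12|U|$ units, one of them is removable.

Now we start with $U=V(G)$ and repeat the following step until $U$ is empty.
Choose a removable unit $X$, and place its vertices after all other vertices of
$U$. Put into $F_1$ each edge of $G[U]$ that has an end in $X$ and has no big
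end. Then delete $X$ from $U$.

When an edge at a vertex $z$ first enters $F_1$, the vertex $z$ has at most $D$
neighbors in the current set $U$. So $\Delta(F_1)\le D$. In $G-E(F_1)$, mates are
nonadjacent, and the vertices of each unit have at most two parents in total.
Suppose $u$ is a parent of $x$. Now $u$ is big at the step when $x$ is removed,
and so also at all previous steps. Hence no vertex near $u$ is removed at or
before that step. This proves (S2).

To get (S1) we delete more edges. Form a graph $Q$ on $V(G)$, where $uv$ is an
edge if some vertex has parents $u$ and $v$ in $G-E(F_1)$. Choose one such vertex
for each edge; these chosen vertices are distinct. Consider $S\subseteq V(G)$. At
most $|S|$ edges of $Q[S]$ have their chosen vertex in $S$. The other edges of
$Q[S]$ form a minor of $G$, so there are at most $a|S|$ of them. Thus $Q$ is
$(2a+2)$-degenerate, and has an orientation with outdegree at most $2a+2$.

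For each arc from $u$ to $v$ such that $u$ and $v$ are not partners, put into
$F_2$ all edges $ux$ such that $x$ has parents $u$ and $v$. Each vertex loses at
most $(2a+2)\eps\Delta$ children and at most one parent. Let $F=F_1\cup F_2$. Now
(S1) holds in $G'$, and
$\Delta(F)\le D+1+(2a+2)\eps\Delta\le3a\eps\Delta$.

Finally, we reorder each pair of mates, if needed, so that the earlier has at
least as many parents in $G'$ as the later. This changes no set of parents. It
preserves (S2), since each vertex near a parent of $x$ precedes the entire unit
of $x$. And it gives (S3), since two mates have at most two parents in total.
\end{proof}

\section{Coloring the Bunches}
\label{coloring-sec}

We now prove part (a) of the Main Theorem. Fix $F$, $G'$, and a vertex order as
in the Structural Lemma. From here on, parents, children, bunches, and threads
refer to $G'$, while partners and mates still refer to $G$. Lemma~\ref{lem4}
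handles the edges of $F$. Lemmas~\ref{lem5} and~\ref{lem6} choose the colors
allowed at each vertex, and Lemma~\ref{lem7} uses them to color $G'$. The first
of these lemmas is the edge-partition method of Wang, Wang, and Wang~\cite{WWW};
we include its short proof.

\begin{lem}
\label{lem4}
We have $\st(G)\le\st(G')+(2a+1)(\Delta(F)+1)$.
\end{lem}

\begin{proof}
By Vizing's Theorem, $E(F)$ splits into $\Delta(F)+1$ matchings. Contracting one
of these matchings in $G$ gives a graph in $\G$, which is $(2a+1)$-colorable by
(G1). So the matching splits into $2a+1$ induced matchings of $G$. Color $G'$
optimally, and give each induced matching its own new color. In a 2-colored path
or cycle with four edges, each color appears on two edges that are joined by a
third. So neither color is new, and the path or cycle lies in $G'$, a
contradiction.
\end{proof}

Before giving the details, we explain the plan for $G'$, and the source of the
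number $\frac74$. Each vertex $u$ will get a \emph{palette} $C(u)$, containing
about $\frac47$ of all colors, for use on the edges to its children. As for
trees, we ensure \eqref{pair} for two children of $u$ by means of a tournament.
This forces each child to miss half of $C(u)$. If $x$ has parents $u$ and $v$,
then we make the two tournaments agree on $C(u)\cap C(v)$, so that $x$ must miss
only half of $C(u)\cup C(v)$. This union will contain at most about $\frac67$ of
all colors. So $x$ can keep $\frac17+\frac12\cdot\frac67=\frac47$ of them.

When the retained halves are pseudorandom, the bound $\frac67$ reproduces itself,
so errors do not accumulate from one generation to the next. We must also ensure
\eqref{pair} for the two parents of a vertex, which requires that their palettes
not overlap too much. This follows from pseudorandomness except when the parents
are mates, so we treat mates separately.

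Let $k$ be the least multiple of $21q/\eps$ that is at least
$\frac74(1+50\eps)\Delta$. Let $\Omega$ be a set of $k$ colors, split into sets
$\Omega_1,\ldots,\Omega_q$ of equal size. The \emph{density} of
$W\subseteq\Omega$ is $\dens W=|W|/k$. We write $y\pm z$ for a number in
$[y-z,y+z]$. For a vertex $u$, let $Z(u)$ be the union of those $\Omega_i$ such
that $\PP_i$ does not protect $u$. By Lemma~\ref{lem3}, we have
$\dens{Z(u)}\le\eps$.

Let $h=2qM+3$. Let $m$ be the least prime such that $m\equiv3\pmod4$ and
$m\ge48\cdot2^{2^h}/\eps^3$; so $m$ is a constant. Let $\eta$ be the quadratic
character modulo $m$, with $\eta(0)=0$. A \emph{label} is an element of
$\Z_m\times\Z_3$. We write $(\theta,j)\to(\theta',j')$ if either
\[
j=j'\mbox{ and }\eta(\theta'-\theta)=1,\qquad\mbox{or}\qquad
j\ne j'\mbox{ and }\eta(\theta'-\theta)=-1.
\]
No label $\lambda$ satisfies $\lambda\to\lambda$. Since $\eta(-1)=-1$, no two
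labels satisfy both $\lambda\to\lambda'$ and $\lambda'\to\lambda$.

A \emph{labeling} $\tau$ assigns a label to each color. It is \emph{even on} a
set $W\subseteq\Omega$ if it assigns each label to $\frac{|W|}{3m}\pm q2^M$
colors of $W$. Given $\tau$, let $J_j$ be the set of colors whose label has second
coordinate $j$. For each label $\lambda$, let
$H_\lambda=\{\alpha\in\Omega:\lambda\to\tau(\alpha)\}$. The next lemma says that
most sets $H_\lambda$ act like random halves of $\Omega$.

\begin{lem}
\label{lem5}
Let $\tau$ be a labeling that is even on $\Omega$, and let $\mathcal A$ be the
Boolean algebra generated by at most $h$ subsets of $\Omega$. All but at most
$\eps m$ values $\theta\in\Z_m$ have the following property. If $W\in\mathcal A$
and $\{j,j',j''\}=\Z_3$, then
\[
\dens{H_{(\theta,j)}\cap W}=\tfrac12\dens W\pm\eps
\qquad\mbox{and}\qquad
\dens{H_{(\theta,j)}\cap H_{(\theta,j')}\cap W}=\tfrac12\dens{J_{j''}\cap W}\pm\eps.
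\]
\end{lem}

\begin{proof}
Let $\sigma(\alpha)$ be the first coordinate of $\tau(\alpha)$. Let $T^+_\theta$
and $T^-_\theta$ be the sets of colors $\alpha$ for which
$\eta(\sigma(\alpha)-\theta)$ equals $1$ and $-1$, respectively. Fix
$Y\subseteq\Omega$. For $z,\theta\in\Z_m$, let $f(z)=\dens{Y\cap\sigma^{-1}(z)}$
and $g(\theta)=\sum_z\eta(z-\theta)f(z)$. Since $\tau$ is even on $\Omega$ and
$k$ is large, $f(z)\le2/m$ for all $z$.

We use the standard fact that $\sum_\theta\eta(z-\theta)\eta(z'-\theta)$ equals
$m-1$ when $z=z'$, and equals $-1$ otherwise. It gives
\[
\sum_\theta g(\theta)^2=m\sum_zf(z)^2-\Big(\sum_zf(z)\Big)^2\le2 .
\]
So $|g(\theta)|\le\eps/2$ for all but at most $8/\eps^2$ values of $\theta$. The
densities of $Y\cap T^+_\theta$ and $Y\cap T^-_\theta$ have sum
$\dens Y-f(\theta)$ and difference $g(\theta)$. So, when $|g(\theta)|\le\eps/2$,
each of them is $\frac12\dens Y\pm\frac\eps2$.

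We apply this to the sets $Y=W\cap J_j$ and $Y=W\setminus J_j$, for all
$W\in\mathcal A$ and $j\in\Z_3$. There are at most $6\cdot2^{2^h}$ such sets, so
in all we exclude at most $48\cdot2^{2^h}/\eps^2\le\eps m$ values of $\theta$.
Every other value has the desired property, since
\[
H_{(\theta,j)}=(T^+_\theta\cap J_j)\cup(T^-_\theta\setminus J_j)
\qquad\mbox{and}\qquad
H_{(\theta,j)}\cap H_{(\theta,j')}=T^-_\theta\cap J_{j''}.\qedhere
\]
\end{proof}

\begin{lem}
\label{lem6}
We can give each vertex $u$ a palette $C(u)\subseteq\Omega$, a labeling $\tau_u$,
and a label $\pi(u)$, so that the following hold, where
$C^*(u)=C(u)\setminus Z(u)$.
\begin{enumerate}
\item[(P1)] If $u$ and $v$ are partners, then $\tau_u$ and $\tau_v$ agree outside
$Z(u)$.
\item[(P2)] If $u$ is a parent of $x$ and $\alpha\in C(u)\cap C(x)$, then
$\pi(x)\to\tau_u(\alpha)$.
\item[(P3)] In each bunch $B$, each label is given to at most
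$\frac{|B|}{3m(1-\eps)}+2$ vertices.
\item[(P4)] The labeling $\tau_u$ is even on each of the following sets, and the
set has density at least $\frac47\mu-8\eps$, for the stated value of $\mu$:
\begin{enumerate}
\item[(i)] $C^*(u)$, with $\mu=1$;
\item[(ii)] $C^*(u)\setminus C(v)$, where $v$ is a partner of $u$, with
$\mu=\frac38$;
\item[(iii)] $C^*(u)\setminus C(v)$, where $v$ is the mate of $u$, with
$\mu=\frac12$;
\item[(iv)] $C^*(u)\setminus(C(v)\cap C(v'))$, where $v$ and $v'$ are distinct
partners of $u$, with $\mu=\frac12$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
Two mates are \emph{twins} if each has two parents. By (S3), twins are
consecutive and lie in the same bunch. We assign palettes and labels to the
vertices in order, treating twins together. The labelings are defined along the
way.

\smallskip
\textbf{Step 1: The labelings.}
Consider an index $i$ and a cluster $S$ of $\PP_i$. As soon as all vertices of
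$S$ have palettes, we split $\Omega_i$ into at most $2^M$ \emph{cells}, according
to which of these palettes contain a given color. In each cell we distribute the
$3m$ labels as equally as possible. For every $u\in S$, this defines $\tau_u$ on
$\Omega_i$. Clearly (P1) holds.

The labeling $\tau_u$ is complete once all vertices near $u$ have palettes. By
(S2), this happens before we treat any child of $u$. It is built from at most
$q2^M$ cells, so it is even on every union of these cells. In particular,
$\tau_u$ is even on $\Omega$. It is also even on $W\setminus Z(u)$, whenever $W$
is a Boolean combination of the palettes of $u$ and its partners. This gives the
evenness required in (P4).

\smallskip
\textbf{Step 2: The invariants.}
Let $R(x)$ consist of each vertex that precedes $x$, is not a twin of $x$, and is
either near $x$ or a parent of the mate of $x$. Note that $|R(x)|\le qM+1$. For
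the vertices already treated, we maintain that
\begin{equation}
\label{size}
\tfrac47-5\eps\le\dens{C(x)}\le\tfrac47,
\end{equation}
and that, whenever $z\in R(x)$ or $z$ is the twin of $x$,
\begin{equation}
\label{two}
\dens{C(x)\cup C(z)}\le\tfrac67+3\eps
\qquad\mbox{and}\qquad
\dens{C(x)\cap C(z)}\le\tfrac5{14}.
\end{equation}
In particular, \eqref{two} applies to every two distinct treated vertices that
are near each other.

The \emph{guardians} of $x$ are its parents, together with its mate if that mate
precedes $x$ and is not its twin. By (S1) and (S3), each vertex $x$ has at most
two guardians. If it has two, then \eqref{two} applies to them, as follows. If
both are parents of $x$, then they are partners, so they are near. Otherwise one
is the mate $z$ of $x$ and the other is a parent $v$ of $x$. In this case $v$
precedes $z$, by (S3), so $v\in R(z)$.

\smallskip
\textbf{Step 3: Choosing a palette.}
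Let $x$ be the next vertex, and let $x'$ be its twin, if it has one. If $x$ has a
parent, then pick one, $u$, and let $\tau=\tau_u$ and $Z=Z(u)$. Otherwise, let
$\tau$ be any labeling that is even on $\Omega$, and let $Z=\emptyset$. Below, the
sets $J_j$ and $H_\lambda$ refer to $\tau$.

Let $p=\frac17-6\eps$. By our choice of $k$, the number $pk/3$ is an integer.
Choose $P\subseteq\Omega$, with $\dens P=p$, that is disjoint from the palettes
of the guardians of $x$. This is possible by \eqref{size} and \eqref{two}. If $x$
has a twin, then we also require that $\dens{P\cap J_j}=p/3$ for each $j$. To see
that we can do this, let $v$ be the other parent of $x$. The set
$\Omega\setminus(C(u)\cup C(v)\cup Z(u))$ has density at least $p+2\eps$, and
$\tau$ is even on it by Step 1. So it contains at least $pk/3$ colors from each
$J_j$.

Apply Lemma~\ref{lem5} to the algebra generated by $P$ and the palettes of the
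vertices in $R(x)$, and also of those in $R(x')$ if $x'$ exists. There are at
most $h$ generators. Among the at least $(1-\eps)m$ values of $\theta$ that the
lemma allows, pick one that has been used least often so far on the bunch $B$
containing $x$. Let $\pi(x)=(\theta,j)$, where $j$ is the number of earlier
vertices of $B$ that used $\theta$, taken modulo 3. If $x'$ exists, then let
$\pi(x')=(\theta,j+1)$. Finally, let
\[
C(x)=P\cup(H_{\pi(x)}\setminus Z),\qquad\mbox{and, if $x'$ exists,}\qquad
C(x')=P\cup(H_{\pi(x')}\setminus Z).
\]

Each value of $\theta$ is used on at most $\frac{|B|}{(1-\eps)m}+2$ vertices of
$B$, and on these vertices the second coordinate cycles through $\Z_3$. This
proves (P3). For (P2), let $v$ be any parent of $x$, and let
$\alpha\in C(v)\cap C(x)$. Since $P$ avoids $C(v)$, we have $\alpha\notin Z(u)$
and $\pi(x)\to\tau_u(\alpha)$. Either $v=u$ or $v$ is a partner of $u$, so
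$\tau_v(\alpha)=\tau_u(\alpha)$ by (P1). The same argument works for $x'$.

\smallskip
\textbf{Step 4: Checking the invariants.}
Let $W$ be $\Omega$, or any Boolean combination of palettes of vertices in
$R(x)$. By Lemma~\ref{lem5}, applied to $W\setminus P$, and since
$\dens Z\le\eps$, we have
\begin{equation}
\label{half}
\dens{C(x)\cap W}=\tfrac12\dens W+\tfrac12\dens{P\cap W}\pm2\eps .
\end{equation}
Since $\frac12p+2\eps\le\frac1{14}$, it follows that
\begin{equation}
\label{upper}
\dens{C(x)\cap W}\le\tfrac12\dens W+\tfrac1{14}.
\end{equation}
Taking $W=\Omega$ in \eqref{half} and \eqref{upper} gives \eqref{size}. Now let
$z\in R(x)$. Taking $W=C(z)$ in \eqref{upper} gives
$\dens{C(x)\cap C(z)}\le\frac27+\frac1{14}=\frac5{14}$. Taking
$W=\Omega\setminus C(z)$ gives
\[
\dens{C(x)\cup C(z)}\le\dens{C(z)}+\tfrac12(1-\dens{C(z)})+\tfrac1{14}\le\tfrac67 .
\]
All of this holds equally for $x'$.

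We must still check \eqref{two} for the twins $x$ and $x'$ themselves. Write
$H=H_{\pi(x)}\setminus P$ and $H'=H_{\pi(x')}\setminus P$. Since $\tau$ is even on
$\Omega$, each set $J_j\setminus P$ has density $\frac13(1-p)\pm\eps$. Note that
$\frac16(1-p)=\frac17+\eps$. So Lemma~\ref{lem5} gives
$\frac17-\eps\le\dens{H\cap H'}\le\frac17+3\eps$. It also shows that each of $H$
and $H'$ has density at most $\frac12(1-p)+\eps$. Therefore
\begin{align}
\label{twin}
\dens{C(x)\cap C(x')}&\le p+\tfrac17+3\eps\le\tfrac27,\\
\dens{C(x)\cup C(x')}&\le p+(1-p+2\eps)-(\tfrac17-\eps)=\tfrac67+3\eps.\nonumber
\end{align}
So the invariants are maintained, and we can treat all vertices.

\smallskip
\textbf{Step 5: The densities in (P4).}
By \eqref{size}, we have $\dens{C^*(u)}\ge\frac47-6\eps$, which gives (i).
Partners are near, and $\frac47-\frac5{14}=\frac47\cdot\frac38$, so \eqref{two}
gives (ii).

For (iii), it is enough to show that the palettes of two mates intersect in
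density at most $\frac27+2\eps$. For twins this follows from \eqref{twin}.
Otherwise the earlier mate $z$ is a guardian of the later mate $x$, and
$z\in R(x)$. We apply \eqref{half} with $W=C(z)$, noting that
$P\cap W=\emptyset$.

For (iv), it is enough to show that $\dens{C(u)\cap C(v)\cap C(v')}\le\frac27$.
If two of $u,v,v'$ are twins, then we use \eqref{twin}. Otherwise, let $x$ be the
last of these three vertices, and let $y$ and $z$ be the others. The three are
pairwise near. So $y,z\in R(x)$, and $W=C(y)\cap C(z)$ has density at most
$\frac5{14}$. Now \eqref{upper} gives
$\dens{C(x)\cap W}\le\frac5{28}+\frac1{14}=\frac14<\frac27$.
\end{proof}

Finally we color the edges of $G'$. Two distinct threads $vxu$ and $uyv'$ with a
common end $u$ form a \emph{reversed pair} if $\vph(vx)=\vph(uy)$ and
$\vph(xu)=\vph(yv')$; here we allow $v=v'$. Such pairs are also the last obstacle
in~\cite{Cr}, and we can avoid them for the same reason: each vertex is a parent
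in only boundedly many bunches.

\begin{lem}
\label{lem7}
We have $\st(G')\le k$.
\end{lem}

\begin{proof}
Fix palettes, labelings, and labels as in Lemma~\ref{lem6}. For each bunch with
two parents $u$ and $v$, and each label, split the vertices of the bunch with
that label into two sets whose sizes differ by at most 1. \emph{Assign} one set
to $u$ and the other to $v$. We will find an edge-coloring $\vph$ in which the
edges from each vertex to its children get distinct colors, no two threads form a
reversed pair, and the following hold whenever $u$ is a parent of $x$.
\begin{enumerate}
\item[(R1)] $\vph(ux)\in C^*(u)$ and $\tau_u(\vph(ux))=\pi(x)$.
\item[(R2)] If $x$ has another parent $v$, and $x$ is assigned to $u$, then
$\vph(ux)\notin C(v)$.
\item[(R3)] If $z$ is $u$, a parent of $u$, or a partner of $u$, then no edge
joining $z$ to a parent of $z$ has color $\vph(ux)$.
\end{enumerate}

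First we reserve colors. Fix a vertex $u$ and a label $\lambda$, and consider the
edges from $u$ to its children with label $\lambda$. For each partner $v$ of $u$,
let $E_v$ consist of those edges $ux$ such that $x$ has parents $u$ and $v$ and
is assigned to $u$. Let $E_0$ consist of the rest. Call these sets \emph{groups}.
Let $L_0=\{\alpha\in C^*(u):\tau_u(\alpha)=\lambda\}$, and let
$L_v=L_0\setminus C(v)$. We claim that we can reserve for each group $E_i$ a
subset of $L_i$ of size $|E_i|+3K+7$, so that these subsets are pairwise
disjoint.

Let $\rho=\frac{\Delta}{3m(1-\eps)}$. By (S1) and Lemma~\ref{lem2}, the children
of $u$ form at most $K$ bunches, of total size at most $\Delta$. If $v$ is not the
mate of $u$, then the bunch with parents $u$ and $v$ has size at most
$\frac34\Delta$. So (P3) bounds the numbers of colors to be reserved, as follows.
All groups together need at most $\rho+O(1)$. All groups other than $E_0$ together
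need at most $\frac12\rho+O(1)$. And a single group $E_v$ needs at most
$\frac38\rho+O(1)$, unless $v$ is the mate of $u$.

On the other hand, consider a set in (P4). Since $\mu\ge\frac38$, its density is
at least $\frac47\mu(1-38\eps)$. Since $\eps\le\frac1{200}$, the number of its
colors to which $\tau_u$ gives the label $\lambda$ is at least
\[
\mu(1-38\eps)(1+50\eps)\frac{\Delta}{3m}-O(1)\ \ge\ (1+\eps)\mu\rho-O(1).
\]
Because $\Delta$ is large, $\eps\mu\rho$ exceeds all of the $O(1)$ terms. Now we
verify Hall's condition for each nonempty family of groups. If the family contains
$E_0$, then we use (i). If it is a single group $E_v$, then we use (iii) when $v$
is the mate of $u$, and (ii) otherwise. In the remaining case, it contains two
groups $E_v$ and $E_{v'}$, but not $E_0$. Here we use (iv), since
$L_v\cup L_{v'}=L_0\setminus(C(v)\cap C(v'))$. So Hall's Theorem proves the claim.

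Next we color greedily. We take the vertices $x$ in order, and color the edges
from $x$ to its parents one at a time. The edge $ux$ gets a color that is reserved
for its group and not yet used on that group. There are at least $3K+8$ such
colors, and each satisfies (R1) and (R2). This rule also gives distinct colors to
the edges from $u$ to its children. Each vertex $z$ in (R3) precedes $x$, by (S2)
in the case of a partner. So the edges mentioned in (R3) are already colored, and
they forbid at most $2(K+3)$ colors.

Coloring $ux$ can complete a reversed pair only if $x$ has another parent $v$, and
$vx$ already has a color, say $\beta$. The other thread in the pair must then have
an edge colored $\beta$. This edge joins a vertex $z$ to a child of $z$, where
$z=u$ if the common end is $u$, and $z$ is a partner of $v$ if the common end is
$v$. Each such $z$ has at most one edge colored $\beta$ to a child. So there are
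at most $K+1$ such threads, and each forbids one color. In all, at most $3K+7$
colors are forbidden, so we can color $ux$.

The resulting coloring $\vph$ is proper. We have already considered two edges to
children of a vertex. An edge to a child and an edge to a parent get distinct
colors by (R3), and two edges to parents get distinct colors by (R1) and (R2).

Suppose that $x'xuyy'$ is a 2-colored path, or a 2-colored cycle with $x'=y'$. Let
$\alpha=\vph(xu)=\vph(yy')$ and $\beta=\vph(x'x)=\vph(uy)$. Up to symmetry, we
have three cases.

\textbf{Case 1: Both $x$ and $y$ are children of $u$.}
By (R1), we have $\beta\in C^*(u)$ and $\tau_u(\beta)=\pi(y)$. If $x'$ is a child
of $x$, then $\beta\in C(x)$, so (P2) gives $\pi(x)\to\pi(y)$. If $x'$ is a parent
of $x$, then $x'$ is a partner of $u$, so (R1) and (P1) give
$\pi(x)=\tau_{x'}(\beta)=\tau_u(\beta)=\pi(y)$. In the same way,
$\pi(y)\to\pi(x)$ if $y'$ is a child of $y$, and $\pi(y)=\pi(x)$ if $y'$ is a
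parent of $y$. At most one of $\pi(x)\to\pi(y)$, $\pi(y)\to\pi(x)$, and
$\pi(x)=\pi(y)$ holds. So $x'$ is a parent of $x$, and $y'$ is a parent of $y$.
But now $x'xu$ and $uyy'$ form a reversed pair, a contradiction.

\textbf{Case 2: $x$ is a parent of $u$, and $y$ is a child of $u$.}
Here $\alpha$ is used on an edge joining $u$ to a parent. If $y'$ is a child of
$y$, then $yy'$ violates (R3), since $u$ is a parent of $y$. If $y'$ is a parent
of $y$, then $y'y$ violates (R3), since $u$ is a partner of $y'$.

\textbf{Case 3: Both $x$ and $y$ are parents of $u$.}
By symmetry, say that $u$ is assigned to $x$. By (R2), we have
$\alpha\notin C(y)$. So $y'$ is not a child of $y$, by (R1); hence it is a parent
of $y$. Since $y$ is a partner of $x$, the edge $xu$ violates (R3).

Each case gives a contradiction, so $\vph$ is a star edge-coloring of $G'$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
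Part (b) is Lemma~\ref{lem1}. For part (a), choose $\eps$ such that $1/\eps$ is an
integer, $1/\eps\ge200$, and $(88+3a(2a+1))\eps<\delta$. When $\Delta$ is large,
the Structural Lemma and Lemmas~\ref{lem4} and~\ref{lem7} give
\[
\st(G)\le\tfrac74(1+50\eps)\Delta+3a(2a+1)\eps\Delta+O(1)
\le\left(\tfrac74+\delta\right)\Delta.\qedhere
\]
\end{proof}

\section*{Acknowledgments}
This work grew out of Cranston's paper~\cite{Cr}, which supplied the plan of
setting aside a sparse set of edges and then coloring threads by Hall's Theorem.
Bunches go back to Borodin, Broersma, Glebov, and van den Heuvel~\cite{BBGH}. The
count that produces a removable unit resembles one of Havet, van den Heuvel,
McDiarmid, and Reed~\cite{HHMR}, and Lemma~\ref{lem3} is a form of Dvo\v{r}\'ak's
fractional fragility~\cite{Dv}. Contracting a matching, as in Lemma~\ref{lem4}, is
an idea from~\cite{FGST}. Using a tournament on the children of a vertex is how
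trees are colored in~\cite{BLMSS}, and the calculation in Lemma~\ref{lem5} is the
usual one for Paley tournaments. The disjointness of $I$ and $I'$ in
Lemma~\ref{lem1} is the observation used in~\cite{CGR} to compute $\st(K_{2,n})$.
In that lemma we claim novelty only for the weights and the resulting bound, not
for the graph.

{\small
\begin{thebibliography}{99}
\bibitem{BLMSS} L'.~Bezegov\'a, B.~Lu\v{z}ar, M.~Mockov\v{c}iakov\'a, R.~Sot\'ak,
and R.~\v{S}krekovski. Star edge coloring of some classes of graphs.
\emph{J. Graph Theory}, 81:73--82, 2016.

\bibitem{BBGH} O.~V. Borodin, H.~J. Broersma, A.~Glebov, and J.~van den Heuvel.
Stars and bunches in planar graphs, Parts I and II. CDAM Research Reports, London
School of Economics, 2002.

\bibitem{CGR} C.~J. Casselgren, J.~B. Granholm, and A.~Raspaud. On star edge
colorings of bipartite and subcubic graphs. arXiv:1912.02467.

\bibitem{Cr} D.~W. Cranston. Acyclic edge-coloring of planar graphs: $\Delta$
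colors suffice when $\Delta$ is large. \emph{SIAM J. Discrete Math.},
33:614--628, 2019.

\bibitem{DLT} K.~Deng, X.~Liu, and S.~Tian. Star edge coloring of trees.
\emph{J. Shandong Univ. Nat. Sci.}, 46, 2011.

\bibitem{Dv} Z.~Dvo\v{r}\'ak. Sublinear separators, fragility and subexponential
expansion. \emph{European J. Combin.}, 52:103--119, 2016.

\bibitem{DMS} Z.~Dvo\v{r}\'ak, B.~Mohar, and R.~\v{S}\'amal. Star chromatic index.
\emph{J. Graph Theory}, 72:313--326, 2013.

\bibitem{FGST} R.~J. Faudree, A.~Gy\'arf\'as, R.~H. Schelp, and Zs.~Tuza. The
strong chromatic index of graphs. \emph{Ars Combin.}, 29B:205--211, 1990.

\bibitem{HHMR} F.~Havet, J.~van den Heuvel, C.~McDiarmid, and B.~Reed. List
colouring squares of planar graphs. arXiv:0807.3233.

\bibitem{KPR} P.~Klein, S.~A. Plotkin, and S.~Rao. Excluded minors, network
decomposition, and multicommodity flow. In \emph{Proc. 25th ACM Symposium on
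Theory of Computing}, pages 682--690, 1993.

\bibitem{LS} H.~Lei and Y.~Shi. A survey on star edge-coloring of graphs.
arXiv:2009.08017.

\bibitem{LHLM} J.~Li, K.~Horacek, R.~Luo, and Z.~Miao. Upper bounds on list star
chromatic index of sparse graphs. \emph{Acta Math. Sin. (Engl. Ser.)}, 36:1--12,
2020.

\bibitem{LD} X.~Liu and K.~Deng. An upper bound on the star chromatic index of
graphs with $\Delta\ge7$. \emph{J. Lanzhou Univ. Nat. Sci.}, 44, 2008.

\bibitem{Ma} W.~Mader. Homomorphies\"atze f\"ur Graphen. \emph{Math. Ann.},
178:154--168, 1968.

\bibitem{WWW} Y.~Wang, W.~Wang, and Y.~Wang. Edge-partition and star chromatic
index. \emph{Appl. Math. Comput.}, 333:480--489, 2018.
\end{thebibliography}}

\end{document}
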